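\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Retiming of circuits with unequal gate delays: Approaching the minimal clock period in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Retiming shifts the gates of a synchronous circuit individually in time in order to shorten its clock period. For $n$ gates and $m$ wires, the algorithm of Leiserson and Saxe finds the minimal period in time $O(nm\log n)$. Polynomially faster methods have been available only for unit delays, or at the price of an error of up to a factor of two. We prove that, for arbitrary gate delays, a period within a factor $1+\eps$ of the minimum can be found deterministically in time $\Ot(m/\eps)$. Moreover, for integer delays of at most $D$ we find the exact minimum in expected time $\Ot(m\sqrt{nD})$. For sparse circuits, a polynomial improvement of either bound would yield a faster way to check that $q$ given pairs of nodes in an acyclic graph are connected than to perform $q$ graph searches.
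\end{abstract}

\section{Introduction}

The speed of a synchronous circuit is limited by the longest chain of gates which a signal has to pass between two registers. If a gate is made to work one clock cycle later, every input of that gate needs an additional register and every output needs one less. The function of the circuit is unaffected, but its longest chain may become shorter. This transformation is called \emph{retiming} and goes back to Leiserson, Rose and Saxe \cite{LRS,LS}. It is a standard step in logic synthesis \cite{SR}. It is also used in signal processing \cite{Parhi}, in the software pipelining of loops \cite{CDR} and in the design of superconducting circuits \cite{PVJTV}.

The basic problem is to find a retiming with the minimal clock period $\Phi^*$. Leiserson and Saxe \cite{LS} solved it in time $O(nm\log n)$ for $n$ gates and $m$ wires. Papaefthymiou \cite{Pap} compared $\Phi^*$ with the largest ratio of delay to registers along a cycle. For unit delays this ratio determines $\Phi^*$, which gave him an algorithm with running time $O(\sqrt n\,m\log n)$. For integer delays of at most $D$ he obtained the exact minimum in time $O(nm\log D)$, and a period with an additive error below $D$ in time $O(\sqrt n\,m\log^2(nD))$. Such an error may amount to almost a factor of two. Shenoy and Rudell \cite{SR} and Zhou \cite{Zhou} developed exact methods which are much faster in practice, while Sapatnekar and Deokar \cite{SD} and Pan \cite{Pan} worked with continuous relaxations. None of these improves the worst case of the exact problem by a power of $n$.

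Meanwhile, Bernstein, Nanongkai and Wulff-Nilsen \cite{BNW} showed that shortest paths with negative integer weights can be computed in near-linear time. Deterministic algorithms were given by Haeupler, Jiang and Saranurak \cite{HJS} and by Li \cite{Li}. Thereby the unit-delay problem and the approximation with error $D$ become near-linear as well. To our knowledge it has remained open whether the bound $nm$ can be beaten by a power of $n$ for unequal delays, either exactly or with any guaranteed factor below two.

A ring illustrates the obstacle. Suppose that it consists of three gates of delay $2$ and carries two registers. The ratio of delay to registers is $3$. But a register cannot be placed inside a gate, so that two of the gates always form a chain and $\Phi^*=4$. Thus, besides linear conditions along the wires, each gate has to avoid a periodically recurring window of start times. For small integer periods one can express this by linear conditions on one copy of the circuit for each residue class, as in the network formulations of \cite{CDEW}. Rounding the delays does not lead to that situation in general, because the rounding errors of up to $n$ small gates add up along a chain.

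In this article we obtain the following bounds, which are stated precisely in Theorem~\ref{thm:main}. Here $d_{\max}$ is the largest gate delay and $\Ot$ hides powers of $\log m$.
\begin{center}
\begin{tabular}{lll}
delays & period obtained & running time\\ \hline
arbitrary & $\le(1+\eps)\Phi^*$ & $\Ot(m/\eps)$, deterministic\\
arbitrary & $\le\Phi^*+\eps d_{\max}$ & $\Ot(m\sqrt{n/\eps})$, expected\\
integers $\le D$ & $\Phi^*$ & $\Ot(m\sqrt{nD})$, expected
\end{tabular}
\end{center}
The last line beats $nm$ by a power of $n$ whenever $D\le n^{1-\delta}$. For $D\ge n$ we do not improve the exact algorithm of \cite{LS}. Theorem~\ref{thm:pairs} indicates why this should be difficult.

Two known tools enter the proof. The first is the lazy version of Dijkstra's algorithm from the work of Chechik and Zhang \cite{CZ}, Kyng, Meierhans and Probst Gutenberg \cite{KMP} and G\'orkiewicz and Karczmarz \cite{GK}. The second is the padded decomposition of \cite{Li,HJS}. The windows prevent us from applying either as it stands, so we prove the versions which we need. The main new step replaces the usual scaling of the edge weights \cite{Gold,BNW}, which is not compatible with periodic windows. We couple two copies of the circuit in such a way that every misplaced gate gets repaired in at least one of them.

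In Sec.~\ref{sec:setup} we introduce the notation, and in Sec.~\ref{sec:long} we treat the comparatively easy case of a period which is long in relation to the gate delays. Sec.~\ref{sec:windows} studies linear conditions with periodic windows in general. The results on retiming follow in Sec.~\ref{sec:min}.

\section{Synchronous circuits and start times\label{sec:setup}}

A \emph{circuit} is a directed multigraph $(V,E)$ with $n\ge2$ nodes, called gates, and $m$ edges. We assume that it is weakly connected, since components can be treated separately. Each gate $v$ has a delay $d_v\ge0$, and $d_{\max}>0$. Each edge $e$ carries $w(e)\in\Z_{\ge0}$ registers, and every directed cycle carries at least one. For a directed walk $p$ we write $w(p)$ for its number of registers and $d(p)$ for the sum of the delays of its gates, both ends included.

A \emph{retiming} is a vector $r\in\Z^V$ such that the new register counts
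\[
w_r(e)=w(e)+r_v-r_u,\qquad e=(u,v),
\]
are non-negative. Sums along cycles are unchanged, so that walks without registers remain simple paths. The \emph{period} of $r$ and the minimal period are
\[
\Phi(r)=\max\{d(p):\ w_r(p)=0\},\qquad \Phi^*=\min_r\Phi(r).
\]
Clearly $d_{\max}\le\Phi^*\le\Phi(0)\le nd_{\max}$, and $\Phi(r)$ can be computed in linear time. Arithmetic operations, including rounding, are counted at unit cost.

We may assume that $w\le n$. Indeed, the retimings of period at most $c$ are the integer solutions of the inequalities $r_u-r_v\le w(e)$ for edges $e=(u,v)$ and $r_u-r_v\le w(p)-1$ for simple paths $p$ from $u$ to $v$ with $d(p)>c$. This system is solvable unless some cycle of at most $n$ inequalities has a negative sum of right hand sides. Such a cycle cannot involve an edge with $w(e)\ge n$. Hence replacing $w$ by $\min(w,n)$ preserves $\Phi^*$, and a retiming of the truncated circuit is at least as good for the original one.

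The next lemma describes retimings by real start times. It is a form of the mixed-integer characterization in \cite{LS}.

\begin{lemma}\label{lem:start}
Let $c\ge d_{\max}$, and consider vectors $s\in\R^V$ with
\begin{equation}\label{eq:edges}
s_v\ge s_u+d_u-c\,w(e)\qquad\text{for all }e=(u,v)\in E.
\end{equation}

\emph{(i)} If $\Phi^*\le c$, there is such an $s$ with $s_v\notin(-d_v,0)+c\Z$ for all $v$.

\emph{(ii)} If such an $s$ satisfies $(s_v\bmod c)+d_v\le c'$ for all $v$, then $r=\lfloor s/c\rfloor$ is a retiming with $\Phi(r)\le c'$.
\end{lemma}
\begin{proof}
Ad (i): Let $\Phi(r)\le c$, and let $t_v+d_v$ be the largest delay of a path $p$ with $w_r(p)=0$ which ends in $v$. Then $0\le t_v\le c-d_v$. For $s_v=cr_v+t_v$, condition (\ref{eq:edges}) reads $c\,w_r(e)+t_v\ge t_u+d_u$. It holds by the definition of $t_v$ if $w_r(e)=0$, and by $t_u+d_u\le c$ otherwise.

Ad (ii): From $s_v/c\ge s_u/c-w(e)$ we get $w_r(e)\ge0$. If $w_r(e)=0$, then (\ref{eq:edges}) gives $(s_v\bmod c)\ge(s_u\bmod c)+d_u$. Summing along a path $p$ with $w_r(p)=0$ yields $d(p)\le c'$.
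\end{proof}

We use the following result of \cite[Theorem~1.1]{HJS}, see also \cite{Li}. In a directed graph with $n$ nodes, $m$ edges and integer weights of modulus at most $W$, one can deterministically compute the distances from a source, or report a negative cycle, in time $O(m\log^8n\log(nW))$. Consequently, a system of inequalities $z_v-z_u\le b_{uv}$ with polynomially bounded integers $b_{uv}$ can be solved in integers, or recognized as unsolvable, in near-linear time.

Our algorithms search for $\Phi^*$ by testing trial periods. A \emph{trial} consists of a circuit with $w\le n$ and integer delays, where $D=d_{\max}\le n^{O(1)}$, and of an integer $c\in[D,nD]$. Every test begins by solving (\ref{eq:edges}) in time $\Ot(m)$. If there is no solution, then $\Phi^*>c$. Otherwise we take $c$ as the unit of time and put $a(e)=d_u-w(e)$ for $e=(u,v)$. We then possess a vector $x$ with
\begin{equation}\label{eq:x}
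x_v\ge x_u+a(e)\qquad\text{for all }e=(u,v)\in E.
\end{equation}

\section{Circuits with a long clock period\label{sec:long}}

If $c$ is much larger than $D$, then every path which is too slow contains many gates. Such paths are met by a small random sample, as in the work of Ullman and Yannakakis \cite{UY}. This leads to an exact test.

\begin{theorem}\label{thm:long}
For every trial one can either find a retiming with $\Phi(r)\le c$ or prove that $\Phi^*>c$, in expected time $\Ot(m(1+nD/c))$.
\end{theorem}
\begin{proof}
We take $c$ as the unit of time. By (\ref{eq:x}) no cycle has positive $a$-length. Let $A(u,v)\in\R\cup\{-\infty\}$ be the largest $a$-length of a walk from $u$ to $v$. The registers cut a walk $p$ into at most $w_r(p)+1$ pieces without registers. Therefore a retiming has period at most $1$ if and only if $w_r(p)\ge d(p)-1$ for all walks $p$. Since $a(p)=d(p)-d_v-w(p)$ for a walk which ends in $v$, this means
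\begin{equation}\label{eq:allpairs}
r_v-r_u\ge A(u,v)+d_v-1\qquad\text{for all }u,v.
\end{equation}
Select each gate $h$ independently with probability $\min(1,3d_h\ln n)$. In place of (\ref{eq:allpairs}) we impose $w_r\ge0$ and, for all selected $h$,
\begin{equation}\label{eq:hub}
r_v-r_u\ge A(u,h)+A(h,v)+d_v-1\qquad\text{for all }u,v.
\end{equation}
These conditions follow from (\ref{eq:allpairs}). Conversely, fix for each pair $u,v$ with $A(u,v)>-\infty$ a simple path $p$ of length $A(u,v)$. If $d(p)\le1$, then (\ref{eq:allpairs}) follows for this pair from $w_r\ge0$. If $d(p)>1$, then $p$ contains a selected gate with probability at least $1-n^{-3}$, and in that case (\ref{eq:hub}) implies (\ref{eq:allpairs}) for this pair. Hence both systems have the same solutions with probability at least $1/2$.

For a selected $h$, the numbers $f_u=A(u,h)$ and $g_v=1-d_v-A(h,v)$ are found by two runs of Dijkstra's algorithm with the non-negative lengths $x_v-x_u-a(e)$. We discard the infinite values and denote fractional parts by braces. For integer $r$, condition (\ref{eq:hub}) says that $r_v+\lfloor g_v\rfloor\ge r_u+\lfloor f_u\rfloor$, with strict inequality if $\{f_u\}>\{g_v\}$. Sort the gates so that $\{f_{u_1}\}\le\dots\le\{f_{u_k}\}$, and introduce integer variables $z_1\ge\dots\ge z_k$ with
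\[
z_i\ge r_{u_i}+\lfloor f_{u_i}\rfloor,\qquad r_v+\lfloor g_v\rfloor\ge z_1,\qquad r_v+\lfloor g_v\rfloor\ge z_{i(v)}+1.
\]
Here $i(v)$ is the least $i$ with $\{f_{u_i}\}>\{g_v\}$, and the last inequality is omitted if there is none. These $O(n)$ inequalities are solvable in $z$ exactly if (\ref{eq:hub}) holds for $h$.

The expected number of selected gates is $O(n(D/c)\log n)$, so the whole system is set up and solved within the claimed time. If it is unsolvable, then $\Phi^*>c$. Otherwise we compute the period of the solution and, if it is too large, repeat with a new sample. The expected number of attempts is at most two.
\end{proof}

\section{Labelings which avoid periodic windows\label{sec:windows}}

\subsection{Definitions}

\begin{definition}
A window system $H$ is a directed multigraph with real edge lengths $a(e)$, together with a possibly empty interval $(\alpha_v,\beta_v)$ of length at most $1$ for each node $v$. The window of $v$ at tolerance $\tau\ge0$ is
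\[
W_v(\tau)=(\alpha_v+\tau,\beta_v-\tau)+\Z .
\]
A real labeling $y$ of the nodes is $\tau$-feasible if $y_v\ge y_u+a(e)$ for all edges $e=(u,v)$ and $y_v\notin W_v(\tau)$ for all nodes $v$. It is $\tau$-feasible off $K$ if the second condition is only required for $v\notin K$.
\end{definition}

Feasibility is preserved if $\tau$ is increased, or if the same integer is added to all labels. A \emph{subsystem} is obtained by dropping nodes, edges or windows, and $H[U]$ is the subsystem induced by a node set $U$. We put $\vol(U)=\sum_{v\in U}(1+\deg v)$, where degrees always refer to $H$. Throughout this section, $M\ge2$ is the volume of $H$, $L=\lceil\log_2M\rceil$, and $\theta\le1$ is an accuracy with $1/\theta\le M^{O(1)}$.

Labels are changed by two kinds of \emph{moves}. An \emph{edge move} along $e=(u,v)$ is applicable if $y_v<y_u+a(e)$, and raises $y_v$ to $y_u+a(e)$. A \emph{$\tau$-jump} at $v$ is applicable if $y_v\in W_v(\tau)$, and raises $y_v$ to the right end of its interval in $W_v(\tau)$. In both cases the move \emph{reads} a label $\xi$ at a node $u$ and \emph{writes} a label $\xi'$ at a node $v$, where $u=v$ for a jump. An edge is called \emph{loose} for a labeling $z$ if $z_v\ge z_u+a(e)+1$.

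\begin{lemma}\label{lem:move}
Suppose that $z$ satisfies the condition to which a move belongs, that is, the inequality of its edge or $z_v\notin W_v(\tau)$, respectively. Then
\[
\lceil\xi'-z_v\rceil\le\lceil\xi-z_u\rceil ,
\]
with strict inequality for a move along a loose edge. For an arbitrary $z$, a jump increases this integer by at most $1$.
\end{lemma}
\begin{proof}
For an edge move we have $\xi'-z_v=\xi-z_u-(z_v-z_u-a(e))$. For a jump, let $k=\lceil\xi-z_v\rceil$. The number $z_v+k$ is at least $\xi$ and lies outside of the window, so it is at least $\xi'$. Finally, every jump has $\xi'-\xi<1$.
\end{proof}

\subsection{Propagation of labels}

Once a feasible labeling $z$ is known, we can measure all labels relative to it and make the edge lengths non-negative. Dijkstra's algorithm is still not applicable, since a jump may force us to correct labels which have been processed before. By Lemma~\ref{lem:move}, however, such corrections stay within one unit interval. There they can be controlled by the lazy propagation of \cite{CZ,KMP,GK}. Part (i) of the following proof is an additive variant of the construction in \cite{GK}.

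\begin{lemma}\label{lem:prop}
Let $z$ be $\tau$-feasible for a subsystem, and let $y$ be a labeling of this subsystem with values in $\R\cup\{-\infty\}$. There is a procedure which raises $y$ by edge moves and $\tau$-jumps of the subsystem, in stages numbered by decreasing integers $k$, with the following properties. After stage $k$, the labels in
\[
N=\{v:\ y_v>z_v+k-1\}
\]
are final, and $\max(y,z+k-1)$ is $(\tau+\theta)$-feasible. Up to that point the procedure takes time $O(\vol(N)L^3/\theta)$, plus $O(L)$ for each finite initial label.
\end{lemma}
\begin{proof}
We work with the offsets $o_v=y_v-z_v$ and the lengths $\ell(e)=z_v-z_u-a(e)\ge0$, so that an edge requires $o_v\ge o_u-\ell(e)$. The nodes are \emph{settled} one after another. When stage $k$ begins, settled offsets exceed $k$, unsettled offsets are at most $k$, and all edges which leave settled nodes are satisfied. The first stage is $k=\max_v\lceil o_v\rceil$. An unsettled node is \emph{active} if $o_v>k-1$. Stages without active nodes are skipped by means of a heap of the finite unsettled offsets. All moves of stage $k$ will read active nodes, so that by Lemma~\ref{lem:move} they write offsets of at most $k$. Each stage has two parts.

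\emph{Part} (i). Execution of the jumps:\\
We only consider unsettled nodes and put $\bar o=\max(o,k-1)$. The \emph{defect} of a function $f$ on these nodes is the largest value of $f_u-\ell(P)-f_v$ over all walks $P$ among them, where $P$ leads from $u$ to $v$. Our aim is that no active label lies in its window $W_v(\tau)$, while $\bar o$ has defect at most $\theta$. Let $\eta=\theta/(CL)$ with a sufficiently large constant $C$.

To \emph{scan} a set $S$ of active nodes, put $S$ into a heap and repeatedly remove a node $u$ of largest offset. For each edge $e=(u,v)$, perform the edge move if $v$ is in the heap and the move is applicable. If $v$ is not in the heap, perform it only if $o_u-\ell(e)>\bar o_v+\eta$, and in that case insert $v$. Let $T\supseteq S$ be the set of removed nodes. They are removed in non-increasing order of their offsets, hence only once, and no other label is changed. Afterwards, every edge $e=(u,v)$ with $u\in T$ satisfies
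\begin{equation}\label{eq:scan}
\bar o_v\ge\bar o_u-\ell(e)\ \text{ if }v\in T,\qquad \bar o_v\ge\bar o_u-\ell(e)-\eta\ \text{ otherwise.}
\end{equation}
This is clear unless $v$ enters the heap after $u$ has been processed. In that case $\bar o_v$ was at least $\bar o_u-\ell(e)-\eta$ before, and the insertion raises it by more than $\eta$.

Now let $f\le\bar o$ be a function of defect at most $\delta$ which agrees with $\bar o$ outside of $T$. Then $\bar o$ has defect at most $\delta+\eta$. Indeed, split a walk at its first node outside of $T$, if there is one. Apply (\ref{eq:scan}) to the first piece and the bound for $f$ to the second.

We keep a stack of sets $T_1,\dots,T_h$ with weights $\omega_i\ge\vol(T_i)$. To \emph{insert} $S$ with weight $\omega$, scan $S$ and push the result $T$ with weight $\omega+\vol(T\setminus S)$. If now $h\ge2$ and $\omega_h>\omega_{h-1}/2$, pop both entries and insert $T_{h-1}\cup T_h$ with weight $\omega_{h-1}+\omega_h$. Part (i) starts by inserting the set of all active nodes, weighted by its volume. As long as some active $v$ has $y_v\in W_v(\tau)$, we perform the jump and insert $\{v\}$ with weight $\vol(\{v\})$. Candidates for jumps are recognized at the start and whenever a label changes.

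Let $f_i$ be the function $\bar o$ at the moment when the present entry $T_i$ was pushed, and let $f_0\equiv k-1$. Then $f_i\ge f_{i-1}$, with equality outside of $T_i$. By induction, $f_i$ has defect at most $i\eta$.

It remains to bound $h$ and the time. Let $N'$ be the set of nodes which are active at the end of part (i). A node jumps at most once in a stage, because its window does not contain $z_v+k-1$ or $z_v+k$, and hence has at most one interval in between. It belongs to at most $1/\eta$ of the sets $T\setminus S$. So the total weight is at most $\Omega=(2+1/\eta)\vol(N')$. Except at the top, each weight on the stack is at most half of the one below. Hence $h\le2+\log_2\Omega\le CL$, and the final defect is at most $\theta$.

A scan takes time $O(L)$ times the weight which is pushed. When two entries are merged, this weight is less than $3\omega_h$ plus the newly created weight. The merging lowers $\sum_i i\,\omega_i$ by $\omega_h$, whereas the creation of weight raises this sum by $O(L\Omega)$ altogether. Thus part (i) takes time $O(\Omega L^2)=O(\vol(N')L^3/\theta)$.

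\emph{Part} (ii). Correction of the edges:\\
As long as there is an active node, settle one of largest offset and perform all applicable edge moves which leave it. This is Dijkstra's algorithm. It settles all of $N'$ and establishes the situation required for stage $k-1$.

Let $v$ be settled in this stage, and let $\bar o_v$ refer to the end of part (i). By the bound on the defect, the final offset of $v$ lies in $[\bar o_v,\bar o_v+\theta]$. Since $z_v+\bar o_v\notin W_v(\tau)$, the final label is not in $W_v(\tau+\theta)$. The settled nodes now form the set $N$, and all edges which leave them are satisfied. At the other nodes $\max(y,z+k-1)$ equals $z+k-1$, which satisfies their windows and their outgoing edges.
\end{proof}

If all labels are finite and the procedure is run to its end, the resulting $y$ is $(\tau+\theta)$-feasible for the subsystem. We call this a \emph{pass} over the subsystem at tolerance $\tau$, with \emph{reference} $z$.

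\subsection{Systems with loose edges}

We now suppose that a labeling $x$ is given which is $\tau$-feasible off a set $K$, and we want to satisfy the windows in $K$ as well. We write $\osc_U f=\max_Uf-\min_Uf$, and we omit $U$ if it is the set of all nodes.

\begin{definition}
A witness is a $\tau$-feasible labeling $s$ with $\osc(s-x)\le M$ such that every walk which traverses loose edges of $s$ exactly $j$ times visits $K$ at most $2j+2$ times.
\end{definition}

\begin{theorem}\label{thm:loose}
There is a deterministic algorithm with running time $O(ML^6/\theta)$ which either returns a $(\tau+O(L^3\theta))$-feasible labeling of $H$ or gives up. If a witness exists, it does not give up.
\end{theorem}

The algorithm does not know the witness. It works recursively on the pieces of a decomposition, which we construct first. The carving scheme is that of \cite{Li,HJS}, but distances have to be replaced by a cost of moves.

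A \emph{trace} is a sequence of moves in which each move reads the label written by the preceding one, and in which all jumps have a tolerance of at least $\tau+\theta$. It follows a walk in $H$, and we allow a trace to consist of a single label. The \emph{cost} of a move is the amount by which it decreases $\lceil\xi-x\rceil$, if it does so, plus $1$ if it is a jump at a node of $K$. Let $H^\circ$ denote $H$ without the windows in $K$.

\begin{lemma}\label{lem:drift}
Let $z$ be $(\tau+\theta)$-feasible for $H^\circ[R]$, and let $g=z-x$. If a trace in $H[R]$ of total cost at most $\lambda$ leads from $u$ to $v$, then $g_v>g_u-\lambda-2$.
\end{lemma}
\begin{proof}
Along the trace, the integer $\lceil\xi-x\rceil-\lceil\xi-z\rceil$ differs from $g$ by less than $1$. By Lemma~\ref{lem:move}, each move decreases it by at most its cost.
\end{proof}

Put $\gamma=1/(20L)$, and let $b=O(L^2)$ be the least integer with $(1+\gamma)^{b-1}\ge M$.

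\begin{lemma}\label{lem:dec}
Let $U$ be a node set of volume $\mu>0$, let $\kappa>24b$, and put $\lambda=\lfloor\kappa/(8b)\rfloor-2\ge\kappa/(48b)$. In time $O(\mu L^3/\theta)$ one can find sets $A_1,A_2,A_3\subseteq U$ with the following properties.

\emph{(i)} $\vol(A_1)+\vol(A_2)+\vol(A_3)\le(1+2\gamma)\mu$.

\emph{(ii)} Each $A_i$ has volume at most $4\mu/5$, or else $\osc_{A_i}(s-x)\le\kappa/2$ for every $\tau$-feasible $s$.

\emph{(iii)} The node sequence of every trace in $H[U]$ of cost at most $\lambda$ consists of three consecutive runs, possibly empty, which lie in $A_1$, $A_2$ and $A_3$, respectively.
\end{lemma}
\begin{proof}
Let $p=\lambda+2$, and call a trace \emph{cheap} if its cost is at most $\lambda$. For $v\in R\subseteq U$ we grow an \emph{out-ball} as follows. Apply Lemma~\ref{lem:prop} to $H^\circ[R]$ with reference $x$, starting from $y_v=x_v$ and $y=-\infty$ elsewhere. For $j\ge1$, stage $1-j$ determines the set $N_j=\{u:y_u>x_u-j\}$, which contains $v$. Stop at the first $i\ge1$ with $\vol(N_{(i+1)p})\le(1+\gamma)\vol(N_{ip})$. By the choice of $b$ we have $i+1\le b$. We call $N=N_{ip}$ the \emph{core} of the ball $P=N_{(i+1)p}$. The ball is found in time $O(\vol(N)L^3/\theta)$ and has two properties.

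Firstly, a cheap trace in $H[R]$ which starts in $N$ stays in $P$. This follows from Lemma~\ref{lem:drift} for $z=\max(y,x-(i+1)p)$, since $z-x$ exceeds $-ip$ on $N$ and equals $-(i+1)p$ outside of $P$. Secondly, let $s$ be $\tau$-feasible and $\psi=s-x$. For $u\in P$, Lemma~\ref{lem:move} gives $y_u-s_u<x_v-s_v+1$. Together with $y_u>x_u-bp$ this shows $\psi_u>\psi_v-bp-1$.

An \emph{in-ball} is an out-ball of the system in which the edges are reversed and the labels and windows are negated. Negating the resulting $z$ gives a $(\tau+\theta)$-feasible labeling of $H^\circ[R]$ again. Hence a cheap trace in $H[R]$ which ends in the core of an in-ball lies in this ball, and $\psi_u<\psi_v+bp+1$ holds on the ball.

Start with $R=U$ and $A_1=A_3=\emptyset$. As long as $\vol(R)>3\mu/4$, pick $v\in R$ and grow both balls around $v$ by alternating single operations. As soon as one of them is completed with a core of volume at most $\mu/4$, abandon the other and remove this core from $R$. Add the ball to $A_1$ if it is an in-ball, and to $A_3$ otherwise. The time spent is charged to the removed core. If the loop ends in this way, put $A_2=R$. It may also happen that both balls $P^{\rm out},P^{\rm in}$ are completed with cores $N^{\rm out},N^{\rm in}$ of volume above $\mu/4$. Then we stop, and we
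\begin{equation}\label{eq:heavy}
\text{add }R\setminus N^{\rm out}\text{ to }A_1,\quad\text{put }A_2=P^{\rm out}\cap P^{\rm in},\quad\text{add }P^{\rm out}\setminus N^{\rm in}\text{ to }A_3 .
\end{equation}

Ad (i): Every ball exceeds its core by at most a fraction $\gamma$ in volume. The three sets in (\ref{eq:heavy}) overlap only within $P^{\rm out}\setminus N^{\rm out}$ and $P^{\rm in}\setminus N^{\rm in}$, and their volumes add up to at most $(1+2\gamma)\vol(R)$.

Ad (ii): If the loop ends regularly, the removed cores have total volume at most $\mu/2$, and $\vol(A_2)\le3\mu/4$. In case (\ref{eq:heavy}), each of the sets added to $A_1$ and $A_3$ has volume at most $\vol(R)-\mu/4$. So $A_1$ and $A_3$ have volume at most $(3/4+\gamma)\mu\le4\mu/5$. Moreover, $\osc_{A_2}\psi\le2bp+2\le\kappa/2$.

Ad (iii): We prove the claim for the cheap traces in $H[R]$, going backwards through the successive sets $R$. At a regular end it is trivial. In case (\ref{eq:heavy}), the trace lies in $R\setminus N^{\rm out}$ before its first visit to $N^{\rm out}$, and in $P^{\rm out}$ from then on. This second piece lies in $P^{\rm in}$ up to its last visit to $N^{\rm in}$, and outside of $N^{\rm in}$ afterwards. Now suppose that the core of an out-ball was removed from $R$. The piece of the trace before its first visit to this core splits by induction, and the rest lies in the ball, hence in $A_3$. For an in-ball we argue in the same way with the last visit.
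\end{proof}

\begin{proof}
(of Theorem~\ref{thm:loose}) We describe a recursive call with arguments $(U,\kappa)$, which returns a tolerance $t$ and a $t$-feasible labeling of $H[U]$. The first call has $\kappa=M$, and $U$ consists of all nodes.

If $\kappa>24b$, we apply Lemma~\ref{lem:dec} and make a call for each non-empty $A_i$. Its second argument is $\kappa$ if $\vol(A_i)\le\frac45\vol(U)$, and $\kappa/2$ otherwise. If $\kappa\le24b$, no further calls are made. We now have a list of at most five subsystems with references:
\begin{itemize}
\item $H^\circ[U]$, with reference $x$;
\item the nodes of $K\cap U$ with their windows and no edges, with reference $\beta$;
\item the systems $H[A_i]$, if any, with the labelings returned for them.
\end{itemize}
Every condition of $H[U]$ belongs to one of the first two. Let $t$ be the maximum of $\tau+\theta$ and the returned tolerances, and let $y=x$ on $U$. We perform $Q=1500b$ \emph{rounds}. A round consists of one pass over each subsystem of the list, acting on the common labeling $y$. Each pass is made at the current tolerance $t$, after which $t$ is increased by $\theta$. If $y$ is $t$-feasible for $H[U]$ at the end, it is returned. Otherwise the whole algorithm gives up.

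The recursion has depth $O(L)$. By Lemma~\ref{lem:dec}(i), the total volume on each level is at most $(1+2\gamma)^{O(L)}M=O(M)$. A call makes $O(L^2)$ passes. This gives the bounds on the time and on the tolerance.

Now let $s$ be a witness. By Lemma~\ref{lem:dec}(ii), every call satisfies $\osc_U(s-x)\le\kappa$. Consider any move made in the rounds of a call. The label which it reads is either initial or was written by an earlier move, its \emph{predecessor}. Following the predecessors we obtain a trace which starts with an initial label $x_v$ and ends with the given move.

\emph{Step} (i). The trace has small cost:\\
All labels are at least $x$. Hence $\lceil\xi-s\rceil$ falls by less than $\kappa+1$ between the two ends of the trace. By Lemma~\ref{lem:move} it never rises, and it falls at each loose edge. So the underlying walk visits $K$ at most $J=2\kappa+4$ times. Two jumps cannot follow each other directly in the trace, because $t$ does not decrease. Thus there are at most $J$ jumps in $K$. The integer $\lceil\xi-x\rceil$ starts at $0$, stays non-negative, and rises only at these jumps, by at most $1$ each time. The total cost is therefore at most $2J$.

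\emph{Step} (ii). The trace consists of fewer than $Q$ pieces, each of which belongs to a single subsystem of the list:\\
For $\kappa\le24b$, the jumps in $K$ and the stretches between them form at most $2J+1<Q$ pieces. For $\kappa>24b$, we repeatedly cut off a block which consists of a longest initial trace of cost at most $\lambda$ and one further move. Each block but the last costs more than $\lambda$, so there are at most $2J/\lambda+1\le240b+1$ blocks. By Lemma~\ref{lem:dec}(iii), a block splits into three pieces in the systems $H[A_i]$ and at most three single moves. This gives at most $6(240b+1)<Q$ pieces.

\emph{Step} (iii). The $j$-th piece is completed by the end of round $j$:\\
Let $\sigma$ be a move, and consider a pass which contains the condition of $\sigma$ and ends after the predecessor of $\sigma$, if any, has been made. Then $\sigma$ is made before this pass ends. Otherwise the label which $\sigma$ reads would be present at the end of the pass, when the condition is satisfied at the increased tolerance. From then on labels and tolerances only grow, and $\sigma$ could not become applicable with that label. The claim follows by induction along the trace, using the pass of round $j$ over the subsystem of the $j$-th piece.

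By steps (ii) and (iii), no move is made in round $Q$. The first two passes of that round then show that $y$ is $t$-feasible for $H[U]$.
\end{proof}

By step (i), the algorithm may also give up as soon as a label exceeds $x_v+2\kappa+4$. If $\theta$ and $\eta$ are rounded down to powers of two, all numbers which arise from a trial in the next section have $O(\log m)$ bits.

\section{Minimization of the clock period\label{sec:min}}

\subsection{Repairing half of the gates at a time}

A solution of Lemma~\ref{lem:start}(i) need not have any loose edges, even if the period is enlarged slightly. An example is a ring of gates of delay $c$ with one register behind each. We create loose edges by asking for less. We look for two labelings such that each misplaced gate is repaired in at least one of them.

\begin{lemma}\label{lem:test}
For every trial and every $\eps\le1$ with $1/\eps\le n^{O(1)}$, one can either find a retiming with $\Phi(r)\le(1+\eps)c$ or prove that $\Phi^*>c$, deterministically in time $\Ot(m/\eps)$.
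\end{lemma}
\begin{proof}
We take $c$ as the unit of time. Let $H_0$ be the window system on $(V,E)$ with the lengths $a(e)$ and the intervals $(-d_v,0)$. We maintain a labeling $x$ which is $\tau$-feasible off a set $B$. By (\ref{eq:x}) we can begin with $B=V$ and $\tau=0$.

Form a system $H$ from two copies of $H_0$, with nodes $v^0$ and $v^1$, in which the windows of the gates in $B$ are removed. For each $v\in B$ add two nodes $v'$ and $v''$, both with the window of $v$, and the edges
\[
v^0\xrightarrow{\ 0\ }v'\xrightarrow{\ 0\ }v^1\xrightarrow{\ 0\ }v''\xrightarrow{\ -1\ }v^0
\]
with the indicated lengths. Let $K$ be the set of added nodes. We extend labelings of $H_0$ to $H$ by giving all copies of a gate the same label. Then $x$ is $\tau$-feasible off $K$, and $H$ has volume $M=\Theta(m)$.

If $\Phi^*\le c$, there is a witness. Indeed, $H_0$ has a $0$-feasible labeling $s$ by Lemma~\ref{lem:start}(i). Suppose that two consecutive values of $s-x$, in sorted order, differ by more than $1$. Then we subtract $1$ from $s$ at all gates above this gap. The windows are unaffected. An edge $(u,v)$ which leads upwards across the gap remains satisfied, because $s_v-1-s_u\ge x_v-x_u\ge a(e)$, and so do all other edges. Repeating this, we achieve $\osc(s-x)\le n\le M$. The extension of $s$ is $0$-feasible for $H$, and all edges $(v'',v^0)$ are loose. A walk has to traverse such an edge between any two visits to nodes of type $v'$, and likewise between any two visits to nodes of type $v''$. So $s$ is a witness.

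We apply Theorem~\ref{thm:loose}. If the algorithm gives up, then $\Phi^*>c$. Otherwise it returns a $\tau'$-feasible labeling $y$ of $H$, where $\tau'=\tau+O(L^3\theta)$. For $v\in B$ we have
\[
y_{v^0}\le y_{v'}\le y_{v^1}\le y_{v''}\le y_{v^0}+1 .
\]
Assume that $y_{v^0}$ and $y_{v^1}$ both lie in $W_v(\tau')$, and let $I$ be the interval of this window which contains $y_{v^0}$. If $y_{v^1}\in I$, then $y_{v'}\in I$. Otherwise $y_{v^1}\in I+1$, and then $y_{v''}\in I+1$. Both contradict the feasibility of $y$. Hence the restriction of $y$ to one of the two copies is $\tau'$-feasible off a set of at most $|B|/2$ gates. We take it as the new $x$.

After at most $1+\log_2n$ repetitions $B$ is empty, and $\tau=O(\theta\log^4m)$. For a suitable $\theta=\Theta(\eps/\log^4m)$ we have $\tau\le\eps/2$, and the repetitions take time $O(m\log^{11}m/\eps)$. The labeling $s=x+\tau$ satisfies (\ref{eq:edges}) and avoids the sets $(-d_v+2\tau,0)+\Z$. Thus $(s_v\bmod1)+d_v\le1+\eps$, and Lemma~\ref{lem:start}(ii) provides the retiming.
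\end{proof}

We are now ready for the main result.

\begin{theorem}\label{thm:main}
For every circuit and every $\eps\in(0,1]$ the following holds.

\emph{(i)} A retiming with $\Phi(r)\le(1+\eps)\Phi^*$ can be found deterministically in time $\Ot(m/\eps)$.

\emph{(ii)} A retiming with $\Phi(r)\le\Phi^*+\eps d_{\max}$ can be found in expected time $\Ot(m\sqrt{n/\eps})$.

\emph{(iii)} If the delays are integers of at most $D$, a retiming with $\Phi(r)=\Phi^*$ can be found in expected time $\Ot(m\sqrt{nD})$.

In \emph{(ii)} and \emph{(iii)} the output is always correct, and only the running time is random.
\end{theorem}
\begin{proof}
For $\eps<1/n$, claims (i) and (ii) follow from the exact $O(nm\log n)$ algorithm of \cite{LS}. So let $\eps\ge1/n$. Put $\delta=\eps d_{\max}/n$, and replace the delays by the integers $\lfloor d_v/\delta\rfloor$, whose maximum is $D'\le n/\eps\le n^2$. The periods $\Phi'$ of the new circuit satisfy
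\begin{equation}\label{eq:round}
\delta\,\Phi'(r)\le\Phi(r)\le\delta\,\Phi'(r)+\eps d_{\max}.
\end{equation}
We perform a binary search over the integer trial periods of the new circuit. It maintains a lower value which is known to be below the minimal period, initially $D'-1$, and an upper value for which a retiming has been found, initially $nD'$ with $r=0$. After $O(\log n)$ tests the two values are adjacent. Then the upper value $c$ is at most the minimal period, so that $\delta c\le\Phi^*$.

Ad (i): We use Lemma~\ref{lem:test} for all tests and obtain $\Phi'(r)\le(1+\eps)c$. By (\ref{eq:round}) and $d_{\max}\le\Phi^*$ we have $\Phi(r)\le(1+2\eps)\Phi^*$. It remains to replace $\eps$ by $\eps/2$.

Ad (ii): If a trial has $c/D'\le\sqrt{n\eps}$, we use Lemma~\ref{lem:test} with the accuracy $\eps D'/c$. Otherwise we use Theorem~\ref{thm:long}. In both cases the test takes expected time $\Ot(m\sqrt{n/\eps})$, and a retiming which it finds has $\Phi'(r)\le c+\eps D'$. By (\ref{eq:round}), the search ends with $\Phi(r)\le\Phi^*+2\eps d_{\max}$. Again we halve $\eps$.

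Ad (iii): Apply (ii) with $\eps=1/(2D)$ and note that all periods are integers.
\end{proof}

\subsection{Sharpness of the running times}

In the \emph{pair problem} we are given an acyclic directed graph $F$, with $m_0$ nodes and edges in total, and $q\le m_0$ pairs of nodes $(a_i,b_i)$. The question is whether $b_i$ is reachable from $a_i$ for every $i$. Searching from each $a_i$ takes time $O(m_0q)$, and for sparse graphs we know of no method which is faster by a power of $m_0$.

\begin{theorem}\label{thm:pairs}
For every instance of the pair problem and every integer $h\in[1,q]$ one can construct, in time linear in its size, a circuit with $O(m_0+q^2/h)$ gates and edges and with integer delays $O(h)$, together with an integer $c=O(q)$, such that $\Phi^*>c$ if and only if the answer is yes.
\end{theorem}
\begin{proof}
By adding two pairs we may assume that $q\ge3$ and that $a_i=b_i$ for $i=1,2$. Put $\Delta=h+2$ and $c=q+2\Delta$. The nodes of $F$ become gates of delay $0$, and its edges carry no registers. For $i<q$ we lead a chain from $b_i$ to $a_{i+1}$. It consists of ordinary gates of total delay $q+1-i$, a special gate of delay $\Delta$, and ordinary gates of total delay $i+1$, followed by one register. Ordinary gates have delay at most $h$, so that $O(q/h)$ of them suffice. The total delay of the chain is $c-h$. A last chain leads from $b_q$ to $a_1$. It consists of $q+h$ unit gates, a special gate of delay $2\Delta+3$, and another $q+h$ unit gates, followed by two registers. Its total delay is $2c-1$.

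Let the answer be yes, and assume that $s$ is as in Lemma~\ref{lem:start}(i). Suppose that $s_{a_i}\ge\Delta+i+jc$ for an integer $j$. The same bound holds for $s_{b_i}$. If $i<q$, the next special gate starts no earlier than $(j+1)c-\Delta+1$, hence no earlier than $(j+1)c$. This gives $s_{a_{i+1}}\ge\Delta+(i+1)+jc$. If $i=q$, the special gate starts no earlier than $(j+2)c-2\Delta-2$, hence no earlier than $(j+2)c$. This gives $s_{a_1}\ge\Delta+1+(j+1)c$. By induction $s_{a_1}$ exceeds every bound, which is absurd. So $\Phi^*>c$.

Conversely, let $b_k$ be unreachable from $a_k$, so that $k\ge3$. Put $s_v=\Delta+k$ for the nodes of $F$ which are reachable from $a_k$, and $s_v=\Delta+k-1$ for its other nodes. Along each chain we start every gate as early as (\ref{eq:edges}) and its window permit. Let $t=s_{b_i}$, and let $t'$ be the lower bound which the $i$-th chain then imposes on the start time of its end node.

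For $i<q$ at most one gate of the chain is postponed, namely to time $c$. If there is none, or if it is ordinary, then $t'\le t-h+(h-1)=t-1\le\Delta+k-1$. The special gate is postponed only if $t\ge\Delta+i$, and then $t'=\Delta+i+1$. This exceeds $\Delta+k-1$ only if $i\ge k-1$, while $t\ge\Delta+i$ and $s_{b_k}=\Delta+k-1$ force $i\le k-1$. For $i=k-1$ we have $t'=\Delta+k=s_{a_k}$. For $i=q$ we have $\Delta+2\le t\le\Delta+q-1$. The special gate therefore starts in $[c,2c-2\Delta-3]$, no gate is postponed, and $t'=t-1$. Thus (\ref{eq:edges}) holds everywhere, and Lemma~\ref{lem:start}(ii) gives $\Phi^*\le c$.
\end{proof}

For $h=q$ and $\eps=1/(2c)$, Theorem~\ref{thm:main}(i) solves the pair problem in time $\Ot(m_0q)$. For $q\ge\sqrt{m_0}$ and $h=\lceil q^2/m_0\rceil$, Theorem~\ref{thm:main}(iii) does so in the same expected time. Now consider sparse circuits, and either $\eps$ of order $m^{-\nu}$ with $0<\nu\le1$, or $D$ of order $n^{\nu}$ with $0\le\nu\le1$. In any of these ranges, saving a power of $m$ in the respective bound would save a power of $m_0$ for the pair problem. This is a reduction only. We do not prove a lower bound for the pair problem itself.

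\section{Conclusion}

We have shown that the clock period of a circuit with arbitrary gate delays can be brought within any fixed factor $1+\eps$ of its minimum in near-linear time. For integer delays the exact minimum can be found in expected time $\Ot(m\sqrt{nD})$. For bounded delays this agrees, up to logarithmic factors, with the running time which \cite{Pap} achieved for unit delays. Both results rest on a description of retimings by start times which avoid periodic windows. A feasible choice of start times serves as a reference for propagating corrections, and two coupled copies of the circuit allow us to halve the number of misplaced gates in each step.

We have not tried to reduce the logarithmic factors, and in its present form the algorithm is not meant to compete with the methods used in practice. It remains open whether the exact algorithm can be made deterministic, and whether $nm$ can be beaten for delays of order $n$ and above. By Theorem~\ref{thm:pairs}, the latter would require progress on the pair problem.

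\end{document}
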